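\documentclass[10pt]{article}
\usepackage{a4wide,amssymb,amsmath}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\ad}{{\rm ad}}

\begin{document}

\title{A short proof of Bavula's theorem on the eigenvector algebra of $yx$ in the first Weyl algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $x$ and $y$ be elements of the first Weyl algebra $A_1$ over a field $K$ of characteristic zero such that $[y,x]=1$. Bavula proved that the eigenvectors of $\ad(yx)$ in $A_1$ generate the subalgebra $K\langle x,y\rangle$, so that the set of eigenvalues is $\Z$ and the centralizer of $yx$ is $K[yx]$. A short, self-contained proof is given. It uses only the total degree on $A_1$, a dimension count and the Leibniz rule, and it treats all eigenvalues at once.
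\end{abstract}

\section{Introduction}

In this paper, $K$ is a field of characteristic zero, $K^*:=K\setminus\{0\}$ and $\N:=\{0,1,\ldots\}$; $A_1=K\langle X,Y\,|\,[Y,X]=1\rangle$ is the first {\em Weyl algebra}, where $[a,b]:=ab-ba$; for $a\in A_1$, $\ad(a):=[a,\cdot]$, $C(a):=\ker\ad(a)$ is the {\em centralizer} of $a$, and the {\em eigenvector algebra} $D(a)$ is the subalgebra generated by the eigenvectors of $\ad(a)$. We fix $x,y\in A_1$ with $[y,x]=1$ and put
$$h:=yx,\qquad A_1':=K\langle x,y\rangle,\qquad \delta_x:=\ad(x),\qquad \delta_y:=\ad(y).$$

{\bf Dixmier's First Problem, \cite{Dix}}: {\em does $A_1'=A_1$ hold for every such pair $x,y$?}

\medskip

A positive answer is announced in a long preprint of Zheglov \cite{Zhe}; see \cite{KBF} for a recent account of the problem. Neither paper is used here. Our purpose is to give an elementary proof of the two theorems below. The second is the main result of Bavula's paper \cite{Bav}, and it contains the first.

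\begin{theorem}\label{Cen}
{\rm (\cite{Jos}; Theorem 1.1, \cite{Bav})} The centralizer of $h$ in $A_1$ is $K[h]$.
\end{theorem}

\begin{theorem}\label{Main}
{\rm (Theorem 1.2, \cite{Bav})} $D(h)=A_1'$. The eigenvalues of $\ad(h)$ on $A_1$ are exactly the integers, and for $i\in\N$ the eigenspaces with eigenvalues $i$ and $-i$ are $K[h]x^i$ and $K[h]y^i$, respectively.
\end{theorem}

The proof rests on one fact: {\em $\delta_x$ and $\delta_y$ lower the total degree of every eigenvector of $\ad(h)$} (Proposition \ref{Key}). The theorems follow from it by induction on the degree, using the identity
\begin{equation}\label{Euler}
[h,u]=y\,\delta_x(u)+\delta_y(u)\,x\qquad (u\in A_1).
\end{equation}

{\it Remarks}. 1. The only earlier direct proof of Theorem \ref{Main} that we know is the one in \cite{Bav}. It establishes Theorem \ref{Cen} first, through a theory of linear maps of constant drop. It then shows that the eigenspaces are cyclic $K[h]$-modules, excludes fractional eigenvalues, and finds the generators. It relies on the theorems of Amitsur \cite{Ami} and Dixmier \cite{Dix} on centralizers, the description of the centralizers of homogeneous elements \cite{BavDP5}, the equality $C(x)=K[x]$ of J.~A.~Guccione, J.~J.~Guccione and C.~Valqui \cite{GGV}, and Joseph's theorem that the eigenvalues form a cyclic group \cite{Jos}. None of this is needed below, and neither are Newton polygons or the skew field of fractions.

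2. The term {\em drop} and the plan of showing that $\delta_x$ and $\delta_y$ are locally nilpotent on $D(h)$ are taken from \cite{Bav}. The device of playing an element of maximal drop against a cancellation of leading terms appears in \cite{GGV} and in Theorem 2.2, \cite{Bav}. There the cancellation is between powers of two elements of a centralizer, and it comes from the structure theory of centralizers. The new point here is to work in all of $D(h)$ and to obtain a cancellation among the products $x^iy^ju^k$ from a Gelfand--Kirillov type dimension count. Differentiating a minimal relation is a classical idea. For related results on the degree of a derivation of a commutative algebra, see Daigle \cite{Dai}.

\section{The drop of an eigenvector}\label{DROP}

In this section we recall the properties of the total degree and prove Proposition \ref{Key}.

\medskip

{\bf The total degree}. The monomials $X^iY^j$ $(i,j\in\N)$ form a basis of $A_1$. For $a\neq 0$, let $v(a)\in\N$ be the largest $i+j$ such that $X^iY^j$ occurs in $a$, and let $v(0):=-\infty$. The associated graded algebra is a commutative polynomial algebra in two variables. Hence, for all nonzero $a,b\in A_1$ and all $n\in\N$:
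\begin{itemize}
\item[(V1)] $v(ab)=v(a)+v(b)$ and $v(a+b)\leq\max\{v(a),v(b)\}$; also, $v(a)=0$ iff $a\in K^*$;
\item[(V2)] $v([a,b])<v(a)+v(b)$;
\item[(V3)] the elements of degree at most $n$ form a vector space of dimension $\binom{n+2}{2}$.
\end{itemize}
By (V1) and (V2), permuting the factors of a nonzero product changes it by an element of smaller degree. Since $x$ and $y$ do not commute, $p:=v(x)$ and $q:=v(y)$ are positive.

\medskip

{\bf The eigenspaces of $\ad(h)$}. For $\lambda\in K$, let $D_\lambda:=\{a\in A_1\,|\,[h,a]=\lambda a\}$. By an {\em eigenvector} we mean a nonzero element of some $D_\lambda$. The sum of the spaces $D_\lambda$ is direct, and $D_\lambda D_\mu\subseteq D_{\lambda+\mu}$ because $\ad(h)$ is a derivation. The relation $[y,x]=1$ shows that $x\in D_1$, that $y\in D_{-1}$, and that $A_1'$ is spanned by the elements $x^iy^j\in D_{i-j}$. Therefore,
\begin{equation}\label{span}
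A_1'\cap D_\lambda=\sum_{i-j=\lambda}Kx^iy^j,
\end{equation}
which is zero for $\lambda\notin\Z$. The same relation gives
\begin{equation}\label{partial}
\delta_y(x^iy^j)=ix^{i-1}y^j,\qquad \delta_x(x^iy^j)=-jx^iy^{j-1}.
\end{equation}

\begin{lemma}\label{Count}
Let $0\neq u\in A_1$.
\begin{enumerate}
\item The family $(x^iy^ju^k)_{i,j,k\in\N}$ is linearly dependent over $K$.
\item If $\delta_x(u)=\delta_y(u)=0$ then $u\in K$.
\end{enumerate}
\end{lemma}

{\it Proof}. 1. The $(N+1)^3$ members of the family with $i,j,k\leq N$ have degree at most $N(p+q+v(u))$. By (V3), they lie in a space of dimension $O(N^2)$, so they are dependent for large $N$.

2. By statement 1, $\sum x^iy^jf_{ij}(u)=0$ for some polynomials $f_{ij}\in K[t]$, not all zero. Choose $(r,s)$ with $f_{rs}\neq0$ and $r+s$ maximal. By (\ref{partial}), applying $\delta_y^r\delta_x^s$ to the relation gives $(-1)^s\,r!\,s!\,f_{rs}(u)=0$. So the powers of $u$ are linearly dependent. Their degrees $kv(u)$ cannot then be distinct, and so $v(u)=0$. $\Box$

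\begin{proposition}\label{Key}
Let $\delta\in\{\delta_x,\delta_y\}$. Then $v(\delta(a))<v(a)$ for every eigenvector $a$.
\end{proposition}

{\it Proof}. The {\em drop} of a nonzero element $a$ is $\Delta(a):=v(\delta(a))-v(a)\in\Z\cup\{-\infty\}$. By (V2), $\Delta(a)<\max\{p,q\}$. Suppose that the proposition is false. Then among all eigenvectors there is one, say $u\in D_\lambda$, with the largest drop, and
$$m:=\Delta(u)\geq0.$$
Since $\delta(u)\neq0$, we have $v(u)>0$. We shall construct an eigenvector whose drop exceeds $m$.

By a {\em homogeneous sum of level $n$} we mean an expression
$$F=\sum_{(i,j,k)\in I}c_{ijk}\,x^iy^ju^k\qquad(I\subset\N^3\text{ finite and nonempty},\ \ c_{ijk}\in K^*)$$
whose terms all have degree $n$ and all lie in one eigenspace $D_\mu$. That is,
\begin{equation}\label{hom}
pi+qj+kv(u)=n\quad\text{and}\quad i-j+k\lambda=\mu\qquad\text{for all }(i,j,k)\in I.
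\end{equation}
We also write $F$ for the value of the expression, which lies in $D_\mu$. We say that the sum {\em collapses} if $v(F)<n$; the value $F=0$ is allowed.

\medskip

{\em Claim 1: A collapsing homogeneous sum exists.}

\medskip

By Lemma \ref{Count}.(1), some nonempty sum of terms $c_{ijk}x^iy^ju^k$ with $c_{ijk}\in K^*$ is zero. Each term is an eigenvector. Keep only the terms with one of the eigenvalues that occur. They still add up to zero, since the sum of the eigenspaces is direct. Let $n$ be the largest of their degrees. The sum of the kept terms of degree $n$ equals minus the sum of the kept terms of smaller degree, so it collapses. This proves Claim 1.

Fix a collapsing homogeneous sum $F$ of the least possible level $n$, and put
$$F':=\sum_{(i,j,k)\in I,\ k\geq1}k\,c_{ijk}\,x^iy^ju^{k-1}.$$

{\em Claim 2: $v(F')=n-v(u)$.}

\medskip

A single term does not collapse, so $I$ has at least two elements. Since $p+q\neq0$, the equations (\ref{hom}) determine $i$ and $j$ from $k$. So at most one element of $I$ has $k=0$, and the sum $F'$ is nonempty. Its coefficients are nonzero because $K$ has characteristic zero. Thus $F'$ is a homogeneous sum of level $n-v(u)<n$, with terms in $D_{\mu-\lambda}$. By the choice of $n$, it does not collapse. This proves Claim 2.

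\medskip

{\em Claim 3: $v(\delta(F))=n+m$.}

\medskip

For $(i,j,k)\in I$, the Leibniz rule gives
$$\delta(x^iy^ju^k)=\delta(x^iy^j)\,u^k+\sum_{l=0}^{k-1}x^iy^ju^l\,\delta(u)\,u^{k-1-l}.$$
By (\ref{partial}), the first summand has degree less than $n$, and $n\leq n+m$. Each of the other $k$ summands has degree $n+m$. By permuting its factors, we see that it differs from $x^iy^ju^{k-1}\delta(u)$ by an element of smaller degree. Multiplying by $c_{ijk}$ and adding, we get
$$\delta(F)=F'\delta(u)+R,\qquad v(R)<n+m.$$
By Claim 2, $v(F'\delta(u))=(n-v(u))+(v(u)+m)=n+m$. This proves Claim 3.

By Claim 3, $F\neq0$, so $F$ is an eigenvector. Since $v(F)<n$, its drop is $\Delta(F)=n+m-v(F)>m$. This contradicts the choice of $u$. $\Box$

\section{Proof of Theorems \ref{Cen} and \ref{Main}}\label{PROOF}

In this section both theorems are deduced from Proposition \ref{Key}.

\medskip

{\bf Proof of Theorem \ref{Main}}. The algebra $A_1'$ is contained in $D(h)$, since $x$ and $y$ are eigenvectors. For the opposite inclusion, we show by induction on the degree that every eigenvector lies in $A_1'$.

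Let $0\neq u\in D_\lambda$, and assume that all eigenvectors of smaller degree lie in $A_1'$. By Proposition \ref{Key}, the elements $\delta_x(u)\in D_{\lambda+1}$ and $\delta_y(u)\in D_{\lambda-1}$ have smaller degree than $u$, so they belong to $A_1'$.

If $\lambda\neq0$ then, by (\ref{Euler}),
$$u=\lambda^{-1}\bigl(y\,\delta_x(u)+\delta_y(u)\,x\bigr)\in A_1'.$$

If $\lambda=0$ then, by (\ref{span}), $\delta_y(u)=\sum_{j\geq1}c_jx^{j-1}y^j$ for some $c_j\in K$. Put
$$z:=u-\sum_{j\geq1}\frac{c_j}{j}\,x^jy^j\in D_0.$$
By (\ref{partial}), $\delta_y(z)=0$. Then (\ref{Euler}) gives $y\,\delta_x(z)=[h,z]=0$, so $\delta_x(z)=0$ as well. By Lemma \ref{Count}.(2), $z\in K$, and again $u\in A_1'$. This proves that $D(h)=A_1'$.

It follows that $D_\lambda$ equals the right-hand side of (\ref{span}), which is nonzero exactly when $\lambda\in\Z$. From $xy=h-1$ and $xh=(h-1)x$ we get $x^jy^j=(h-1)(h-2)\cdots(h-j)$, so the elements $x^jy^j$ $(j\in\N)$ span $K[h]$. Hence, for all $i\in\N$,
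$$D_i=x^iK[h]=K[h]x^i\qquad\text{and}\qquad D_{-i}=K[h]y^i.\qquad\Box$$

{\bf Proof of Theorem \ref{Cen}}. By Theorem \ref{Main}, $C(h)=D_0=K[h]$. $\Box$

\medskip

{\it Remarks}. 1. Only the properties (V1)--(V3) of $A_1$ were used, and (V3) only to know that the dimension in question is $o(n^3)$. So both theorems hold for a pair with $[y,x]=1$ in any $K$-algebra that has an $\N$-valued degree function satisfying (V1), (V2) and this weaker bound. Cubic growth cannot be allowed: in $A_1\otimes K[t]$ the element $t$ commutes with $YX$.

2. The argument does not extend from eigenvectors to arbitrary elements of $A_1$, and so it does not solve Dixmier's problem. Without the second equation in (\ref{hom}), a collapsing sum could involve only $x$ and $y$, and then $F'$ would be empty.

\begin{thebibliography}{9}

\bibitem{Ami} S. A. Amitsur, Commutative linear differential operators, {\em Pacific J. Math.} {\bf 8} (1958), 1--10.

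\bibitem{BavDP5} V. V. Bavula, Dixmier's Problem 5 for the Weyl algebra, {\em J. Algebra} {\bf 283} (2005), 604--621.

\bibitem{Bav} V. V. Bavula, On the eigenvector algebra of the product of elements with commutator one in the first Weyl algebra, {\em Math. Proc. Cambridge Philos. Soc.} {\bf 151} (2011), 245--262. (Statements are numbered as in arXiv:1101.4305.)

\bibitem{Dai} D. Daigle, Tame and wild degree functions, arXiv:1007.0508.

\bibitem{Dix} J. Dixmier, Sur les alg\`ebres de Weyl, {\em Bull. Soc. Math. France} {\bf 96} (1968), 209--242.

\bibitem{GGV} J. A. Guccione, J. J. Guccione and C. Valqui, On the centralizers in the Weyl algebra, {\em Proc. Amer. Math. Soc.} {\bf 140} (2012), 1233--1241.

\bibitem{Jos} A. Joseph, The Weyl algebra -- semisimple and nilpotent elements, {\em Amer. J. Math.} {\bf 97} (1975), 597--615.

\bibitem{KBF} A. Kanel-Belov and T. Fedorov, The generalized Dixmier conjecture and the two-dimensional Jacobian conjecture, arXiv:2610.33919.

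\bibitem{Zhe} A. Zheglov, The Conjecture of Dixmier for the first Weyl algebra is true, arXiv:2410.06959.

\end{thebibliography}

\end{document}
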